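\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Optimal lower bounds on the spectral gap]{Optimal lower bounds on the lowest spectral gaps of singular potential Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators with an attractive potential given by a measure, for instance a $\delta$-interaction on a curve. In dimensions two and three we determine exactly which values the two lowest eigenvalues can take when the diameter of the support is prescribed. The resulting gap estimate contains no other parameter, and in the plane it is optimal already among smooth curves. We also prove estimates of optimal order in all dimensions and for all eigenvalues. They extend to unbounded supports, in particular to infinite curves. For a connected curve we add a bound which keeps the correct order at strong coupling.
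\end{abstract}
\maketitle

\section{Model and results}

A particle attracted by a leaky wire $\Gamma\subset\RR^2$ is described by the Hamiltonian $-\Delta-\alpha\delta(x-\Gamma)$ with $\alpha>0$. This is a special case of
\[
H_\mu=-\Delta-\mu\quad\text{in } L^2(\RR^n),
\]
where $\mu$ is a positive measure of Kato class. Let $E_k=-\kappa_k^2$, $k=0,1,\dots$, be the negative eigenvalues in increasing order. We ask how small $E_1-E_0$ can be when $\kappa_0$ and the diameter $d$ of $\supp\mu$ are given.

Double wells show that the gap can be exponentially small in $d$, see \cite{Har80} and, for recent results, \cite{FSW25}. Kirsch and Simon proved exponential lower bounds for general regular potentials, first on the line \cite{KS85} and then for bounded potentials in several dimensions \cite{KS87}. For a finite $C^2$-curve in the plane, Kondej and Veseli\'c \cite{KV07} obtained
\begin{equation}\label{e-KV}
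E_1-E_0\ge\kappa_1^2\,\mu_{\Gamma,\alpha}(\rho,\kappa_0)\,\e^{-C_0\rho},\qquad\rho=\kappa_0R.
\end{equation}
Here $R$ is the radius of the smallest disc containing the unit neighbourhood of $\Gamma$, and $C_0$ is an unspecified constant. The prefactor depends on $\alpha$ and on the length, the curvature and a chord-arc constant of $\Gamma$. Vogt \cite{Vog09} proved a gap estimate in every dimension for compactly supported Kato measures obeying a condition on the measure of balls. Borisov and Veseli\'c \cite{BV12} treated localized perturbations of general elliptic operators. All these results need regularity of the interaction, and to our knowledge the optimal estimate was not known. A different extremal problem, with $L^p$-constraints on a bounded domain, is studied in \cite{AHS91}.

\begin{itemize}
\item Our main result (Theorem~\ref{t-main}) is that every compactly supported Kato measure with two negative eigenvalues satisfies
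\begin{align*}
\log(\kappa_0/\kappa_1)&>K_0(\kappa_0d)+K_0(\kappa_1d)&&\text{if }n=2,\\
(\kappa_0-\kappa_1)\,d&>\e^{-\kappa_0d}+\e^{-\kappa_1d}&&\text{if }n=3,
\end{align*}
where $K_0$ is the Macdonald function. Conversely, every triple $(d,\kappa_0,\kappa_1)$ allowed by these inequalities occurs, and for $n=2$ it occurs for a smooth curve with constant coupling (Theorem~\ref{t-converse}).
\end{itemize}
In particular \eqref{e-KV} can be replaced by $E_1-E_0>4\kappa_1^2K_0(2\rho)$, and the best value of $C_0$ is $2$. Further results are
\begin{itemize}
\item a corresponding inequality for every $E_k$, which is exact for $k\le n$;
\item a bound of optimal order on $E_k-E_0$ for all $n$ and $k$, which does not need a compact support (Theorem~\ref{t-general}). It gives the extension to infinite curves asked for in \cite{KV07}, and it applies to potentials of both signs;
\item a bound for connected curves with the tunnelling rate $(\kappa_0^2-\alpha^2/4)_+^{1/2}$ along the wire in place of $\kappa_0$ (Theorem~\ref{t-wire}).
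\end{itemize}

As in \cite{DS84,KS87,KV07} we divide by the ground state. We do so, however, in the Birman--Schwinger operator, so that no gradient estimates for eigenfunctions are needed. Comparison of Birman--Schwinger kernels was used for the ground state energy of leaky loops in \cite{Exn05}. Obtaining a gap from a lower bound on a kernel is a classical idea of Doeblin and Hopf, cf.~\cite{Hop63}.

Section~\ref{s-operators} collects known facts, and Section~\ref{s-formula} contains the ground state representation. The results are stated in Section~\ref{s-results} and proved in Sections~\ref{s-exact}--\ref{s-wire}. Section~\ref{s-closing} discusses consequences and what is left open. A continuity lemma is proved in the appendix.

\section{Schr\"odinger operators with measure potentials}\label{s-operators}

Throughout, $n\ge2$ and all functions are real. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$. For a radial function $F$ we write both $F(x)$ and $F(|x|)$. The kernel of $(-\Delta+\kappa^2)^{-1}$ is given by the radially decreasing function
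\begin{equation}\label{e-heat}
G_\kappa(x)=\int_0^\infty\e^{-\kappa^2t}(4\pi t)^{-n/2}\e^{-|x|^2/4t}\,\dd t .
\end{equation}
It equals $K_0(\kappa|x|)/2\pi$ for $n=2$ and $\e^{-\kappa|x|}/4\pi|x|$ for $n=3$. A \emph{Kato measure} is a nonzero positive Radon measure $\mu$ with
\[
\lim_{r\to0}\ \sup_x\int_{|x-y|<r}G_1(x-y)\,\dd\mu(y)=0 .
\]
Any measure with $\mu(B_r(x))\le\mathrm{const}\cdot r^{n-1}$ for $r\le1$ qualifies. An example is $\alpha\sigma_\Gamma$, where $\sigma_\Gamma$ is the surface measure of a compact $C^1$-hypersurface $\Gamma$, with or without boundary.

On $W^{1,2}=W^{1,2}(\RR^n)$ we use the scalar products $\langle\phi,\psi\rangle_\kappa=(\nabla\phi,\nabla\psi)+\kappa^2(\phi,\psi)$, with norms $\|\cdot\|_\kappa$. The $L^2(\RR^n)$-norm is denoted by $\|\cdot\|$. The following facts are standard, see \cite{BM90,BEKS94,SV96}.

\begin{thm}\label{t-known}
Let $\mu$ be a Kato measure and $\kappa>0$.

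(i) Sets of capacity zero are $\mu$-null, and the trace map $W^{1,2}\to L^2(\mu)$ is bounded. The form $\cE_\mu[\phi]=\|\nabla\phi\|^2-\int\phi^2\dd\mu$ on $W^{1,2}$ is closed and bounded below. The eigenfunctions of the associated operator $H_\mu$ are bounded and continuous.

(ii) The kernel $G_\kappa(x-y)$ defines a bounded operator $T_\kappa\ge0$ in $L^2(\mu)$. For $w\in L^2(\mu)$ the function $v=G_\kappa*(w\mu)$ lies in $W^{1,2}$, has trace $T_\kappa w$, and satisfies $\langle v,\phi\rangle_\kappa=\int w\phi\,\dd\mu$ for all $\phi\in W^{1,2}$.

(iii) If $\supp\mu$ is compact, then $\sigma_{\rm ess}(H_\mu)=[0,\infty[$ and $T_\kappa$ is compact. Let $\lambda_0(\kappa)\ge\lambda_1(\kappa)\ge\dots$ be its eigenvalues. Then $E_k\le-\kappa^2$ iff $\lambda_k(\kappa)\ge1$, and $E_k=-\kappa^2$ iff $\lambda_k(\kappa)=1$.
\end{thm}

Here and below $E_0\le E_1\le\dots$ are the min-max values of $H_\mu$. Thus $E_k$ is either an eigenvalue or the bottom of the essential spectrum. If $E_k<0$ we put $\kappa_k=\sqrt{-E_k}$.

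\begin{rem}[Two auxiliary kernels]\label{r-kernels}
Let $n\le3$ and $0<\kappa\le\kappa_0$. By \eqref{e-heat} the function
\[
W_\kappa:=G_\kappa-G_{\kappa_0}
\]
extends continuously to $x=0$ and is positive definite and radially non-increasing. We have $W_\kappa(0)=\log(\kappa_0/\kappa)/2\pi$ for $n=2$ and $W_\kappa(0)=(\kappa_0-\kappa)/4\pi$ for $n=3$.

In every dimension put
\[
g(r):=(1+r)^{-(n-1)/2}\e^{-r}.
\]
This function is decreasing and $g(r)g(s)\le g(r+s)$. Together with the asymptotics of $G_1$ this gives
\begin{equation}\label{e-g}
g(x-y)g(y-z)\le g(x-z),\qquad G_1\ge cg,\qquad G_1(r)\le Cg(r)\ \text{ for }r\ge1 .
\end{equation}
\end{rem}

\section{A ground state representation}\label{s-formula}

From now on we assume that
\begin{equation}\label{e-ass}
E_0=-\kappa_0^2<0\ \text{ is an eigenvalue of }H_\mu .
\end{equation}
For compact supports this only means $E_0<0$. The modulus of a ground state is again a ground state, so we may choose one, $\psi_0$, which is non-negative. By Theorem~\ref{t-known},
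\begin{equation}\label{e-psi}
\psi_0=G_{\kappa_0}*\nu>0,\qquad\text{where }\nu:=\psi_0\,\mu .
\end{equation}
Define $Q[\phi]:=\cE_\mu[\phi]-E_0\|\phi\|^2\ge0$ and
\[
\cD(f):=\frac12\iint G_{\kappa_0}(x-y)\big(f(x)-f(y)\big)^2\,\dd\nu(x)\,\dd\nu(y).
\]

\begin{lem}\label{l-rep}
(i) If $w\in L^2(\mu)$ and $f=w/\psi_0$, then $\cD(f)=(w,(1-T_{\kappa_0})w)_{L^2(\mu)}$.

(ii) If $\phi\in W^{1,2}$, $f=\phi/\psi_0$ and $v=G_{\kappa_0}*(f\nu)$, then
\begin{equation}\label{e-rep}
Q[\phi]=\|\phi-v\|_{\kappa_0}^2+\cD(f).
\end{equation}
\end{lem}

\begin{proof}
(i) Expand the square. By \eqref{e-psi} the quadratic terms give $\int f^2\psi_0\,\dd\nu=\int w^2\dd\mu$. The mixed term gives $-(w,T_{\kappa_0}w)$, because $f\nu=w\mu$.

(ii) Let $w$ be the trace of $\phi$. By Theorem~\ref{t-known}(ii),
\[
\|\phi-v\|_{\kappa_0}^2=\|\phi\|_{\kappa_0}^2-2\int w^2\dd\mu+(w,T_{\kappa_0}w).
\]
Adding (i) yields the claim.
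\end{proof}

\section{Estimates for the lowest spectral gaps}\label{s-results}

\begin{thm}\label{t-main}
Let $n\in\{2,3\}$ and let $\mu$ be a Kato measure whose support has diameter $d<\infty$. If $k\ge1$ and $E_k<0$, then $\kappa=\kappa_k$ satisfies
\begin{equation}\label{e-main}
W_\kappa(0)>k\,G_{\kappa_0}(d)+G_\kappa(d).
\end{equation}
Explicitly,
\begin{align*}
\log(\kappa_0/\kappa_k)&>kK_0(\kappa_0d)+K_0(\kappa_kd)&&(n=2),\\
(\kappa_0-\kappa_k)\,d&>k\e^{-\kappa_0d}+\e^{-\kappa_kd}&&(n=3).
\end{align*}
\end{thm}

For $n=2$ and $k=1$ we get $\kappa_0^2/\kappa_1^2>\e^{4K_0(\kappa_0d)}$, since $K_0$ is decreasing. Hence
\[
E_1-E_0>\kappa_0^2\big(1-\e^{-4K_0(\kappa_0d)}\big)>4\kappa_1^2K_0(\kappa_0d).
\]
The middle expression is asymptotic to $\sqrt{8\pi}\,\kappa_0^2(\kappa_0d)^{-1/2}\e^{-\kappa_0d}$ as $\kappa_0d\to\infty$. Since $d\le2R$, the announced form of \eqref{e-KV} follows.

\begin{thm}\label{t-converse}
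Let $n\in\{2,3\}$ and $1\le k\le n$. Suppose that $d>0$ and $0<\kappa<\kappa_0$ satisfy \eqref{e-main}. Then there is a Kato measure whose support has diameter $d$ and for which $E_0=-\kappa_0^2$ and $E_k=-\kappa^2$. For $n=2$ it can be chosen as $\alpha\sigma_\Gamma$, where $\alpha$ is constant and $\Gamma$ is the graph of a $C^\infty$-function on a compact interval.
\end{thm}

Equality in \eqref{e-main} is the relation between the eigenvalues of $k+1$ equal point interactions at the vertices of a regular simplex of edge $d$, cf.~\cite{AGHH05}. The proof of Theorem~\ref{t-converse} imitates this configuration.

\medskip
We now drop the restrictions on the dimension and on the support. For a non-empty compact set $S\subset\RR^n$ put
\begin{align*}
\Sigma_S&:=\inf\{\cE_\mu[\phi]\mid\|\phi\|=1,\ \phi=0\text{ near }S\},\\
\delta_k(S)&:=\max_{x_0,\dots,x_k\in S}\ \min_{i\ne j}|x_i-x_j| .
\end{align*}
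A Dirichlet comparison operator of this kind also appears in \cite{BV12}. Note that $E_0\le\Sigma_S\le0$ and that $\delta_1(S)$ is the diameter of $S$. If $S=\supp\mu$, then $\Sigma_S=0$.

For $n\ge4$ we need one local parameter. Let $\theta\in\,]0,1]$ be any number with
\begin{equation}\label{e-theta}
\sup_x\int_{|x-y|<\theta/\kappa_0}G_{\kappa_0}(x-y)\,\dd\mu(y)\le\frac12 .
\end{equation}
Such a number exists for every Kato measure. If $\mu(B_r(x))\le c_\mu r^{n-2+\beta}$ for all $x$ and $r$, with some $\beta>0$, one can take $\theta=\min\{1,c(n,\beta)\kappa_0c_\mu^{-1/\beta}\}$. Set
\[
\Lambda=\Lambda(\theta):=\begin{cases}1,&n=2,3,\\ 1/\log(\e/\theta),&n=4,\\ \theta^{n-4},&n\ge5.\end{cases}
\]

\begin{thm}\label{t-general}
Let $\mu$ be a Kato measure satisfying \eqref{e-ass}. For every non-empty compact set $S$ and every $k\ge1$,
\[
E_k-E_0\ge\frac ck\,\Lambda\,(\Sigma_S-E_0)\,g\big(\kappa_0\delta_k(S)\big).
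\]
In particular, if $\supp\mu$ has diameter $d<\infty$, then
\[
E_1-E_0\ge c\,\Lambda\,\kappa_0^2\,(1+\kappa_0d)^{-(n-1)/2}\,\e^{-\kappa_0d}.
\]
\end{thm}

Proposition~\ref{p-upper} below shows that the exponential rate, the power of the distance and the factor $\Lambda$ are optimal for every $n$ and $k$.

\begin{cor}\label{c-infinite}
Let $\Gamma\subset\RR^2$ be an infinite curve such that $\mu=\alpha\sigma_\Gamma$ is a Kato measure and $E_0<\inf\sigma_{\rm ess}(H_\mu)=-\alpha^2/4$. Put $q^2=\kappa_0^2-\alpha^2/4$. Then
\[
E_1-E_0\ge c\,q^2\,(1+\kappa_0R)^{-1/2}\,\e^{-2\kappa_0R}
\]
whenever $S=\overline{B_R(0)}$ satisfies $\Sigma_S\ge E_0+q^2/2$. This is true for all large $R$. If $\Gamma\setminus S$ lies on two rays from the origin enclosing an angle $\beta\in\,]0,\pi]$, it is true as soon as $\beta=\pi$ or $\sqrt2\,\beta qR\ge\pi$.
\end{cor}

By \cite{EI01}, the spectral hypothesis holds for the asymptotically straight curves considered there, except for the line.

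\begin{cor}\label{c-signed}
Let $V$ be a bounded real function on $\RR^n$ whose support has diameter $d<\infty$. If $-\Delta+V$ has ground state energy $E_0<0$, then with $\lambda=\sup|V-E_0|^{1/2}$,
\[
E_1-E_0\ge c\,|E_0|\,(1+\lambda d)^{-(n-1)/2}\,\e^{-\lambda d}.
\]
\end{cor}

The exponent is the one found on the line in \cite{KS85}. Our last estimate uses that a connected curve offers the particle a cheaper route than the empty plane.

\begin{thm}\label{t-wire}
Let $\Gamma\subset\RR^2$ be a simple $C^1$-curve, closed or not, of length $L<\infty$, and let $\mu=\alpha\sigma_\Gamma$. Assume $\kappa_0L\ge1$ and put $q=(\kappa_0^2-\alpha^2/4)_+^{1/2}$. Then, with an absolute constant $c$,
\[
E_1-E_0\ge c\,\Big(\frac{\alpha}{\kappa_0}\Big)^5\frac{q^2}{\sinh^2(qL/2)} .
\]
For $q=0$ the last fraction means $4/L^2$.
\end{thm}

\section{The exact inequality in dimensions two and three}\label{s-exact}

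\subsection{A trace estimate}

\begin{lem}\label{l-trace}
Let $\nu$ be a Borel probability measure on a compact set $X\subset\RR^n$. Let $W$ be a continuous, symmetric, positive semidefinite kernel on $X$ with $a\le W(x,y)\le A$. Suppose that $f_1,\dots,f_k$, $k\ge1$, are orthonormal in $L^2(\nu)$, have mean zero, and satisfy $(f_i,Wf_i)\ge b>0$. Then $A-a\ge(k+1)b$.
\end{lem}

\begin{proof}
Put $Z=W-a$, $m=\iint Z\,\dd\nu\,\dd\nu$ and $\tau=A-a-m$. The system $1,f_1,\dots,f_k$ is orthonormal. By Mercer's theorem,
\[
A\ge\operatorname{tr}W\ge(1,W1)+\sum_i(f_i,Wf_i)\ge a+m+kb,
\]
so $\tau\ge kb$. Next, $(f_i,Zf_i)=(f_i,Wf_i)$ and $0\le Z(x,y)\le\tau+m$. Estimating the Hilbert--Schmidt norm of $Z$ from both sides gives
\[
m^2+kb^2\le\iint Z^2\,\dd\nu\,\dd\nu\le(\tau+m)m ,
\]
so $m\ge kb^2/\tau$. Therefore
\[
A-a\ge\tau+\frac{kb^2}{\tau}=(k+1)b+\frac{(\tau-b)(\tau-kb)}{\tau}\ge(k+1)b.\qedhere
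\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $X=\supp\mu$ and $\kappa=\kappa_k$, and normalize $\psi_0$ so that $\nu(X)=1$. Since $\lambda_k(\kappa)=1$, there is a $(k+1)$-dimensional subspace of $L^2(\mu)$ on which $(w,T_\kappa w)\ge(w,w)$. For such $w$ the function $f=w/\psi_0$ lies in $L^2(\nu)$, and Lemma~\ref{l-rep}(i) gives
\[
\iint W_\kappa(x-y)f(x)f(y)\,\dd\nu\,\dd\nu=(w,(T_\kappa-T_{\kappa_0})w)\ge\cD(f).
\]
Among these $f$ choose $k$ orthonormal ones $f_1,\dots,f_k$ with mean zero. As $|x-y|\le d$ on $X\times X$,
\begin{equation}\label{e-doeblin}
\cD(f_i)\ge\frac{G_{\kappa_0}(d)}2\iint\big(f_i(x)-f_i(y)\big)^2\dd\nu\,\dd\nu=G_{\kappa_0}(d).
\end{equation}

This inequality is strict. Indeed, two distinct spheres meet in at most two points if $n=2$, and in at most a circle if $n=3$. These sets have capacity zero and so are $\nu$-null. Hence $\nu(\partial B_d(x))>0$ for at most countably many $x$. Since $\nu$ has no atoms, $|x-y|<d$ for $\nu\otimes\nu$-almost all pairs, and $G_{\kappa_0}$ is strictly decreasing.

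By Remark~\ref{r-kernels} we may apply Lemma~\ref{l-trace} with $a=W_\kappa(d)$, $A=W_\kappa(0)$ and $b=\min_i\cD(f_i)$. It gives $W_\kappa(0)-W_\kappa(d)>(k+1)G_{\kappa_0}(d)$, which is \eqref{e-main}.
\end{proof}

\subsection{Construction of the measures}

\begin{proof}[Proof of Theorem~\ref{t-converse}]
For a compactly supported Kato measure $\mu$ let
\[
\Phi(\mu):=\lambda_k(\kappa;\mu)/\lambda_0(\kappa_0;\mu).
\]
This ratio is unchanged when $\mu$ is multiplied by a constant. If $\Phi(\mu)=1$, then $\mu/\lambda_0(\kappa_0;\mu)$ has the required eigenvalues by Theorem~\ref{t-known}(iii).

\emph{Step 1: values on both sides of $1$.} Let $x_0,\dots,x_k$ be the vertices of a regular simplex of edge $d-2\eps$. Let $\omega_j$ be the uniform probability measure on the disc $B_\eps(x_j)$ if $n=2$, and on the sphere $\partial B_\eps(x_j)$ if $n=3$. The support of $\omega=\sum_j\omega_j$ has diameter $d$.

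Put $m(\kappa)=\iint G_\kappa(x-y)\,\dd\omega_0\,\dd\omega_0$. Then $m(\kappa)-m(\kappa_0)\to W_\kappa(0)$ as $\eps\to0$. Let $\Pi$ be the projection in $L^2(\omega)$ onto the functions which are constant on each component. The matrix of $\Pi T_\kappa\Pi$ has diagonal entries $m(\kappa)$ and off-diagonal entries $G_\kappa(d)+o(1)$. By the min-max principle,
\[
\lambda_k(\kappa)\ge m(\kappa)-G_\kappa(d)+o(1).
\]
We claim that
\[
\lambda_0(\kappa_0)\le m(\kappa_0)+kG_{\kappa_0}(d)+o(1).
\]
For $n=3$ this is the Schur test, because $G_{\kappa_0}*\omega_j=m(\kappa_0)$ on the $j$-th sphere.

For $n=2$ the kernel is $-\frac1{2\pi}\log|x-y|+O(1)$ on each disc and bounded between different discs. By scaling, $T_{\kappa_0}=\frac1{2\pi}\log(1/\eps)\,\Pi+Z$ with $\|Z\|\le z$, where $z$ does not depend on $\eps$. Let $t=\|\Pi T_{\kappa_0}\Pi\|=m(\kappa_0)+kG_{\kappa_0}(d)+o(1)$, which tends to infinity. For a unit vector $w$ and $s=\|w-\Pi w\|$ we get
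\[
(w,T_{\kappa_0}w)\le t(1-s^2)+2zs+zs^2\le t+z^2/(t-z).
\]
This proves the claim. By \eqref{e-main} it follows that $\Phi(\omega)>1$ for small $\eps$.

On the other hand $\Phi(\omega_0)<1$ for small $\eps$. Otherwise a multiple of $\omega_0$ would have $E_0=-\kappa_0^2$ and $\kappa_k\ge\kappa$. Theorem~\ref{t-main} would then give $W_\kappa(0)\ge W_{\kappa_k}(0)>G_{\kappa_0}(2\eps)$, which fails as $\eps\to0$. We fix a small $\eps$ with both properties.

\emph{Step 2: $n=3$.} By Lemma~\ref{l-cont} the function $t\mapsto\Phi(\omega_0+t\sum_{j\ge1}\omega_j)$ is continuous on $[0,1]$. So it equals $1$ for some $t\in\,]0,1[$, and the corresponding support has diameter $d$.

\emph{Step 3: $n=2$.} Use coordinates $(s,y)$ with $x_0=(\eps,0)$ and $x_1=(d-\eps,0)$. For small $\eps$ the discs have disjoint projections to the $s$-axis. Let $p$ be the continuous function on $[0,d]$ which equals the height of $x_j$ on the projection of the $j$-th disc and is affine in between. Let $a\ge0$ be the continuous function for which $\Omega=\{|y-p(s)|<a(s)\}$ is the union of the discs.

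Choose smooth functions $p_N\to p$ and $a_N\to a$, converging uniformly, with $\sup(|p_N'|+|a_N'|)=o(N)$. Let $\Gamma_N$ be the graph of $p_N(s)+a_N(s)\sin Ns$ over $[0,d]$. Its end points tend to $(0,0)$ and $(d,0)$, and it lies within distance $o(1)$ of the convex hull of the discs. So its diameter tends to $d$.

The length element divided by $N$ is $(a(s)|\cos Ns|+o(1))\,\dd s$. Thus $N^{-1}\sigma_{\Gamma_N}(B_r(x))\le\mathrm{const}\cdot r$ uniformly in $N$, and for continuous $\varphi$
\[
\frac1N\int\varphi\,\dd\sigma_{\Gamma_N}\to\frac1{2\pi}\int_0^d\!\int_0^{2\pi}\varphi\big(s,p(s)+a(s)\sin t\big)\,a(s)|\cos t|\,\dd t\,\dd s=\frac1\pi\int_\Omega\varphi .
\]
The limit measure is a multiple of $\omega$. It is unchanged if each $\Gamma_N$ is dilated to diameter exactly $d$. By Lemma~\ref{l-cont} there is a smooth function $y_+$ on $[0,d]$ whose graph, dilated to diameter $d$, has $\Phi>1$.

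Repeating the construction with $a$ set to zero outside $[0,2\eps]$, we obtain a multiple of $\omega_0$ in the limit, and hence a smooth function $y_-$ with $\Phi<1$. Now dilate the graphs of $ty_++(1-t)y_-$, $t\in[0,1]$, to diameter $d$. By Lemma~\ref{l-cont}, $\Phi$ is continuous along this family, so it takes the value $1$.
\end{proof}

\section{Arbitrary dimension and unbounded supports}\label{s-general}

The remaining statements are invariant under dilations. In this section and the next we therefore assume $\kappa_0=1$ and write $G=G_1$. Define
\[
h:=g*\nu .
\]
By \eqref{e-g} and \eqref{e-psi},
\begin{equation}\label{e-h}
0<h\le C\psi_0,\qquad g(x-y)\,h(x)\le h(y)\quad\text{for all }x,y .
\end{equation}

\subsection{A local estimate on the ground state}

\begin{lem}\label{l-local}
For all $p,y\in\RR^n$,
\[
\int_{B_1(p)}G(x-y)\psi_0(x)\,\dd x\le C\Lambda^{-1}h(p)\,g(p-y).
\]
\end{lem}

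\begin{proof}
Write $B=B_1(p)$. If $n\le3$, then $G\in L^2$, and \eqref{e-g} gives $\|G(\cdot-z)\|_{L^2(B)}\le Cg(p-z)$ for all $z$. The claim follows from $\psi_0=G*\nu$ and the Cauchy--Schwarz inequality.

Let $n\ge4$. We still have $\|G(\cdot-z)\|_{L^1(B)}\le Cg(p-z)$, and hence $\int_B\psi_0\le Ch(p)$. This settles the case $|p-y|\ge2$. For $|p-y|<2$ we have to bound the integral by $C\Lambda^{-1}h(p)$.

Decreasing $\theta$ by a factor depending on $n$, we may assume $g(\theta)\ge2/3$. Let
\[
Nu(x)=\int_{|x-z|<\theta}G(x-z)u(z)\,\dd\mu(z).
\]
By \eqref{e-theta} and \eqref{e-h} we have $N1\le\frac12$ and $Nh\le\frac34h$. Since $G(r)\le C\theta^{2-n}g(r)$ for $r\ge\theta$, formula \eqref{e-psi} gives $\psi_0\le N\psi_0+C\theta^{2-n}h$. Iterating, and using that $\psi_0$ is bounded, we find $\psi_0\le4C\theta^{2-n}h$. So the region $|x-y|<\theta$ contributes at most $C\theta^{4-n}h(p)\le C\Lambda^{-1}h(p)$.

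The rest of the integral equals $\int I(z)\,\dd\nu(z)$, where
\[
I(z)=\int_{B\setminus B_\theta(y)}G(x-y)G(x-z)\,\dd x .
\]
If $|z-p|\ge2$, then $I(z)\le Cg(p-z)$. If $|z-p|<2$, we treat $|x-z|<\theta$ separately and apply the Cauchy--Schwarz inequality to the remainder:
\[
I(z)\le G(\theta)\int_{|x|<\theta}G\,\dd x+\int_{|x|\ge\theta}G^2\,\dd x\le C\Lambda^{-1}.
\]
In both cases $I(z)\le C\Lambda^{-1}g(p-z)$, which completes the proof.
\end{proof}

\subsection{Lower bound on the gaps}

We prove an inequality near $S$ and then extend it to $\RR^n$. This is the pattern of the Lyapunov function method for Poincar\'e inequalities, cf.~\cite{BBCG08}.

\begin{proof}[Proof of Theorem~\ref{t-general}]
\emph{Step 1: a partition of $S$.} Let $\delta=\delta_k(S)$. We define points $x_i$ and sets $S_i$ inductively. As long as $S'=S\setminus(S_1\cup\dots\cup S_{i-1})$ is non-empty, choose $x_i\in S'$ with $h(x_i)\ge\frac12\sup_{S'}h$ and put $S_i=\{x\in S'\mid|x-x_i|\le\delta\}$. The points $x_i$ have mutual distances larger than $\delta$, so the process stops after $m\le k$ steps.

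Let $\Omega_i$ and $\Omega_i'$ be the open neighbourhoods of $S_i$ of radius $2$ and $3$, and let $\varrho=\delta+3$. Then $\Omega_i'\subset B_\varrho(x_i)$, and $h\le Ch(x_i)$ on $\Omega_i'$ by \eqref{e-h}. Integrating Lemma~\ref{l-local} over $p\in\Omega_i'$ gives
\[
\int_{\Omega_i}G(x-y)\psi_0(x)\,\dd x\le C\Lambda^{-1}h(x_i)\int_{B_\varrho(x_i)}G(p-y)\,\dd p .
\]
The last integral is at most $\int G=1$. For $|y-x_i|\ge\varrho$ it is a constant multiple of $G(y-x_i)$, by the mean value property of solutions of $\Delta u=u$. So it is bounded by $\min\{1,G(y-x_i)/G(\varrho)\}\le Cg(y-x_i)/g(\delta)$. We arrive at
\begin{equation}\label{e-cell}
\int_{\Omega_i}G(x-y)\psi_0(x)\,\dd x\le\frac{C}{\Lambda g(\delta)}\,h(x_i)\,g(y-x_i).
\end{equation}

\emph{Step 2: an inequality near $S$.} Let $\phi\in W^{1,2}$ satisfy the $m$ linear conditions
\begin{equation}\label{e-cond}
\int g(x_i-z)\phi(z)\,\dd\mu(z)=0,\qquad i=1,\dots,m .
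\end{equation}
The integrals exist because the $\mu$-measure of unit balls is bounded. Put $f=\phi/\psi_0$ and $v=G*(f\nu)$. By \eqref{e-cond}, $f$ has mean zero for the probability measure $h(x_i)^{-1}g(x_i-z)\,\dd\nu(z)$. Hence
\[
h(x_i)f(y)^2\le\int g(x_i-z)\big(f(y)-f(z)\big)^2\dd\nu(z).
\]
The Cauchy--Schwarz inequality gives $v(x)^2\le\psi_0(x)\int G(x-y)f(y)^2\dd\nu(y)$. Combining these two bounds with \eqref{e-cell} and \eqref{e-g}, we obtain
\begin{align*}
\int_{\Omega_i}v^2\,\dd x&\le\frac{C}{\Lambda g(\delta)}\iint g(y-x_i)g(x_i-z)\big(f(y)-f(z)\big)^2\dd\nu(y)\,\dd\nu(z)\\
&\le\frac{C}{\Lambda g(\delta)}\,\cD(f).
\end{align*}
Let $\Omega=\bigcup_i\Omega_i$. Since $\Lambda g(\delta)\le1$, identity \eqref{e-rep} yields
\begin{equation}\label{e-near}
\int_\Omega\phi^2\,\dd x\le2\|\phi-v\|^2+2\int_\Omega v^2\,\dd x\le\frac{Ck}{\Lambda g(\delta)}\,Q[\phi].
\end{equation}

\emph{Step 3: the exterior.} Let $\vartheta=\frac\pi2\min\{1,(\dist(\cdot,S)-1)_+\}$. The IMS localization formula
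\begin{equation}\label{e-IMS}
Q[\phi]=Q[\phi\cos\vartheta]+Q[\phi\sin\vartheta]-\int|\nabla\vartheta|^2\phi^2\,\dd x
\end{equation}
and $Q\ge0$ give $Q[\phi]\ge(\Sigma_S-E_0)\|\phi\sin\vartheta\|^2-\frac{\pi^2}4\int_\Omega\phi^2$. Now $\sin\vartheta=1$ outside $\Omega$, and $0\le\Sigma_S-E_0\le1$. With \eqref{e-near} we conclude that
\[
(\Sigma_S-E_0)\|\phi\|^2\le Q[\phi]+\Big(1+\frac{\pi^2}4\Big)\int_\Omega\phi^2\,\dd x\le\frac{Ck}{\Lambda g(\delta)}\,Q[\phi].
\]
This holds on a subspace of codimension at most $k$, so the min-max principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-infinite}]
The estimate is Theorem~\ref{t-general} with $k=1$. Normalized functions vanishing on balls of growing radius tend weakly to zero. So the increasing limit of $\Sigma_S$ as $R\to\infty$ is at least $\inf\sigma_{\rm ess}(H_\mu)=E_0+q^2$.

A straight line has spectrum $[-\alpha^2/4,\infty[$, so $\Sigma_S\ge-\alpha^2/4$ if $\beta=\pi$. For general $\beta$, let $\vartheta$ be $0$ on one ray, $\pi/2$ on the other, and affine in the polar angle in between. Then $|\nabla\vartheta|\le\pi/(2\beta R)$ outside $S$. If $\phi$ vanishes near $S$, each of $\phi\cos\vartheta$ and $\phi\sin\vartheta$ vanishes on one of the rays. Hence \eqref{e-IMS} gives $\Sigma_S\ge-\alpha^2/4-(\pi/2\beta R)^2$.
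\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-signed}]
Let $\mu$ have the density $\lambda^2+E_0-V$, which lies between $0$ and $2\lambda^2$. Then $H_\mu=-\Delta+V-\lambda^2-E_0$ has ground state energy $-\lambda^2$, and \eqref{e-theta} holds with $\theta$ depending only on $n$. For $S=\supp V$ we have $\Sigma_S=-\lambda^2+|E_0|$. Now apply Theorem~\ref{t-general}.
\end{proof}

\subsection{Upper bound on the gaps}

\begin{prp}\label{p-upper}
For $n\ge2$ and $k\ge1$ there is a constant $A=A(n,k)$ with the following property. Let $0<\eps\le1$, and let $\Gamma$ consist of $k+1$ spheres of radius $\eps$ whose centres have minimal distance $\delta\ge A$. Choose $\alpha$ so that $\mu=\alpha\sigma_\Gamma$ has $E_0=-1$. Then
\[
E_k-E_0\le A\,\Lambda(\eps)\,g(\delta).
\]
Moreover $|\delta_k(\Gamma)-\delta|\le2$, and for $n\ge4$ condition \eqref{e-theta} holds with $\theta=\eps/A$.
\end{prp}

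\begin{proof}
Let $\omega_j$ be the uniform probability measures on the spheres. Define $\omega$, $m(\kappa)$ and $\Pi$ as in the proof of Theorem~\ref{t-converse}, and let $\lambda_j$ refer to $\omega$. Then $\mu=\omega/\lambda_0(1)$. The Schur test and the compression by $\Pi$ give
\[
\lambda_0(1)\le m(1)+kG_1(\delta-2),\qquad\lambda_k(\kappa)\ge m(\kappa)-kG_\kappa(\delta-2).
\]
For $\kappa<1$ we have $\e^{-\kappa^2t}-\e^{-t}\ge(1-\kappa^2)t\e^{-t}$. So \eqref{e-heat} implies
\[
m(\kappa)-m(1)\ge c(1-\kappa^2)\int_{\eps^2}^{\e^2}t^{1-n/2}\,\dd t\ge c\,\frac{1-\kappa^2}{\Lambda(\eps)} .
\]
Choose $1-\kappa^2=A'\Lambda(\eps)g(\delta)$. If $\delta$ is large in terms of $A'$, then $(1-\kappa)\delta\le1$, and thus $G_1(\delta-2)\le G_\kappa(\delta-2)\le Cg(\delta)$. For $A'=A'(n,k)$ large it follows that $\lambda_k(\kappa)\ge\lambda_0(1)$. This means $E_k\le-\kappa^2$.

The statement on $\delta_k(\Gamma)$ is clear. For $n\ge4$ we have $\lambda_0(1)\ge m(1)\ge c\eps^{2-n}$ and $\int_{B_r(x)}G(x-y)\,\dd\omega(y)\le Cr\eps^{1-n}$ for $r\le\eps$. This gives \eqref{e-theta}.
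\end{proof}

Two unit circles far apart show that \eqref{e-KV} fails for $C_0<2$ with any prefactor decaying only polynomially in $\rho$. Letting $\eps\to0$ shows that for $n\ge4$ there is no positive lower bound on the gap in terms of $\kappa_0$ and $d$ alone.

\section{Tunnelling along a connected curve}\label{s-wire}

Let $\gamma\colon[0,L]\to\RR^2$ parameterize $\Gamma$ by arc length, where $\kappa_0=1$ and $L\ge1$. We regard $\nu$, and the restrictions of $h$ and $f$ to $\Gamma$, as living on $[0,L]$. Thus $\dd\nu=\alpha u(s)\,\dd s$ with $u=\psi_0\circ\gamma$. From $|\gamma(s)-\gamma(t)|\le|s-t|$ and \eqref{e-psi} we get
\begin{equation}\label{e-super}
u(s)\ge\int_0^LG(|s-t|)\,\dd\nu(t).
\end{equation}
Taking the minimum over $s\in[0,1]$ shows that $\alpha\le1/G(1)$. Define
\[
\eta(s):=\int_0^L\e^{-2|s-t|}\,\dd\nu(t).
\]
By \eqref{e-h} we have $u(t)\ge ch(s)$ for $|t-s|\le1$, and therefore
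\begin{equation}\label{e-eta}
h\le C\alpha^{-1}\eta\quad\text{on }[0,L].
\end{equation}

\begin{lem}\label{l-poincare}
Let $\tau=2q^{-2}\sinh^2(qL/2)$. There is a point $b\in[0,L]$ such that all Lipschitz functions $F$ with $F(b)=0$ satisfy
\[
\int_0^LF^2\eta^2\,\dd s\le C\alpha^{-4}\,\tau\int_0^L(F')^2\eta^2\,\dd s .
\]
\end{lem}

\begin{proof}
Let $M(s)=\int_\RR G\big(\sqrt{s^2+y^2}\big)\,\e^{-\alpha|y|/2}\,\dd y$ and $U=M*\nu$. The function $\e^{-\alpha|y|/2}$ is the ground state of a one-dimensional $\delta$-well of strength $\alpha$. Hence, in the sense of distributions,
\[
-M''+(1-\alpha^2/4)M=\delta_0-\alpha G(|\cdot|).
\]
By \eqref{e-super} it follows that $-U''+q^2U\ge0$ on $]0,L[$.

Since $\alpha\le C$, we have $M(s)\ge cG(|s|+1)\ge c\e^{-2|s|}$. Also $M(s)\le\min\{\frac12,4G(|s|)/\alpha\}\le C\alpha^{-1}g(|s|)$. Together with \eqref{e-eta} this gives
\[
c\,\eta\le U\le C\alpha^{-1}h\le C\alpha^{-2}\eta .
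\]

Let $b$ maximize $U$ on $[0,L]$ and let $s\ne b$. Let $Y$ solve $Y''=q^2Y$ and agree with $U$ at $s$ and $b$. Between these points $U\ge Y>0$ by the maximum principle. By constancy of the Wronskian, the integral of $Y^{-2}$ between them equals $\sinh(q|s-b|)/(qU(s)U(b))$. The Cauchy--Schwarz inequality and $U(s)\le U(b)$ now give
\[
F(s)^2U(s)^2\le\frac{\sinh(q|s-b|)}{q}\int_0^L(F')^2U^2\,\dd t .
\]
The integral of the fraction over $s\in[0,L]$ is at most $(\cosh qL-1)/q^2=\tau$. It remains to replace $U$ by $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-wire}]
Let $\phi\in W^{1,2}$, $f=\phi/\psi_0$ and $v=G*(f\nu)$. We have $(G*G)(x)\le C\e^{-|x|/2}$. The measure $h^{-1}\nu$ gives mass at most $C$ to every unit disc, because $h\ge g(2)\nu(B)$ on each such disc $B$. So the Schur test and \eqref{e-eta} yield
\begin{equation}\label{e-v}
\|v\|^2\le C\int f^2h\,\dd\nu\le C\alpha^{-1}\int f^2\eta\,\dd\nu .
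\end{equation}

Let $F(s)$ and $\Var(s)$ be the mean and the variance of $f$ for the probability measure $\eta(s)^{-1}\e^{-2|s-t|}\,\dd\nu(t)$. Then $F'(s)$ is the covariance of $f(t)$ and $2\operatorname{sgn}(t-s)$, so $(F')^2\le4\Var$. Next,
\[
\int_\RR\e^{-2|s-t|-2|s-t'|}\,\dd s=\big(\tfrac12+|t-t'|\big)\e^{-2|t-t'|}\le CG\big(\gamma(t)-\gamma(t')\big).
\]
Writing the variance as a double integral, we obtain
\[
\int_0^L\Var(s)\,\eta(s)^2\,\dd s\le C\,\cD(f).
\]
Finally, $\int_0^L\e^{-2|s-t|}\eta(s)\,\dd s\ge c\,\eta(t)$, because $L\ge1$ and $\log\eta$ is $2$-Lipschitz. Multiplying by $f(t)^2$ and integrating against $\nu$ gives
\[
\int f^2\eta\,\dd\nu\le C\int_0^L(F^2+\Var)\,\eta^2\,\dd s .
\]

Now impose on $\phi$ the single linear condition $F(b)=0$. Note that $\tau\ge1/2$ and $\alpha\le C$. Lemma~\ref{l-poincare}, \eqref{e-v} and the last two displays give $\|v\|^2\le C\alpha^{-5}\tau\,\cD(f)$. By \eqref{e-rep} we conclude that $\|\phi\|^2\le C\alpha^{-5}\tau\,Q[\phi]$, and the min-max principle proves the theorem.
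\end{proof}

\section{Closing remarks and open questions}\label{s-closing}

\subsubsection*{Existence of excited states.}
Inequality \eqref{e-main} says that $W_\kappa(0)-W_\kappa(d)>(k+1)G_{\kappa_0}(d)$. By \eqref{e-heat} the left side increases as $\kappa\searrow0$. So $k+1$ negative eigenvalues can exist only if
\begin{align*}
\log(\kappa_0d/2)+\gamma_{\rm E}&>kK_0(\kappa_0d)&&(n=2),\\
\kappa_0d-1&>k\e^{-\kappa_0d}&&(n=3),
\end{align*}
where $\gamma_{\rm E}$ is Euler's constant. By Theorem~\ref{t-converse} these conditions cannot be improved for $k\le n$.

\subsubsection*{Strong coupling.}
For a fixed smooth loop, each $E_j+\alpha^2/4$ has a finite limit as $\alpha\to\infty$ \cite{EY02}. Then $\alpha/\kappa_0\to2$ and $q$ stays bounded. So Theorem~\ref{t-wire} gives a positive lower bound independent of $\alpha$, which is the true order of the gap. The bound \eqref{e-KV} is exponentially small in this regime. We do not claim that the power $5$ in Theorem~\ref{t-wire} is optimal.

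\subsubsection*{Exact constants in the remaining cases.}
For $k>n$ a regular simplex with $k+1$ vertices does not fit into $\RR^n$. In this case, and for $n\ge4$, we have found the optimal order of the gap but not the optimal constant.

\appendix
\section{Continuity of the Birman--Schwinger eigenvalues}

\begin{lem}\label{l-cont}
Let $\mu_N$ be measures supported in a fixed compact set which converge weakly to $\mu\ne0$. Suppose that $\mu_N(B_r(x))\le Ar^{n-1}$ for all $N$, $x$ and $r$. Then $\lambda_j(\kappa;\mu_N)\to\lambda_j(\kappa;\mu)$ for all $j$ and $\kappa>0$.
\end{lem}

\begin{proof}
The measure $\mu$ obeys the same bound on balls. Replace $G_\kappa$ by the continuous kernel $\min\{G_\kappa,t\}$. By the Schur test, this changes the operators by a norm which tends to zero as $t\to\infty$, uniformly in $N$. The masses are bounded, so by the Stone--Weierstrass theorem we may pass, again with a uniformly small error, to a kernel $\sum_{i,l}P_{il}\,e_i(x)e_l(y)$. Here $P$ is a finite symmetric matrix and the $e_i$ are monomials. By the min-max principle, each $\lambda_j$ changes by at most the norm of the error.

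For the last kernel the nonzero eigenvalues in $L^2(\mu_N)$ are those of $B_N^{1/2}PB_N^{1/2}$, where $B_N=(\int e_ie_l\,\dd\mu_N)_{i,l}$. These matrices converge to the corresponding matrix for $\mu$.
\end{proof}

\end{document}
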